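# Cooperative Games without Subsolutions: A Counterexample from Endogenous Budget Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Von Neumann–Morgenstern stable sets need not exist. Roth (1976) proposed subsolutions as a repair: internally stable sets of imputations that answer every objection raised against them. His existence theorem guarantees a non-empty subsolution only if the core is non-empty. We construct a superadditive game with transferable utility whose only subsolution is the empty set. In this game no non-empty set of imputations can defend itself, so Dung's preferred extension is empty as well. In the proof, auxiliary players pin down payoffs until the remaining blocking coalitions evaluate Boolean conditions. Its main step is a game that does not even have an approximate stable set. We also show that deciding whether a non-empty subsolution exists is NP-hard.

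## 1. Introduction

Participants in a market or a committee can often gain by forming a coalition of their own. The core collects the outcomes that no coalition can improve on, but it is frequently empty, for instance in combinatorial exchanges and under majority voting. A theory of stability for such environments must tolerate some objections and explain why they fail. The classical explanation is that an objection fails if it can itself be overturned. We ask whether every game with transferable utility (TU) has outcomes that are stable in this sense. The question arises in two literatures.

### 1.1. Standards of Behavior

Von Neumann and Morgenstern (1944) describe a standard of behavior as a *stable set*: its members do not dominate one another, and together they dominate every other imputation. They regarded the existence of such sets as indispensable. Lucas (1969) showed that it fails.

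Roth (1976) then weakened the second requirement. A *subsolution* has to dominate only the imputations that threaten one of its members, and it includes everything that it protects in this way. He proved that every game has a subsolution and that every subsolution contains the core. If the core is empty, however, the empty set is a subsolution. His theorem therefore leaves open whether every game has a *non-empty* one. To our knowledge, this question has not been answered.

### 1.2. Admissible Sets in Argumentation

Dung (1995) calls a set of arguments *admissible* if it is free of conflict and attacks all of its attackers. Maximal admissible sets are called *preferred extensions*. Cooperative games were one of his original applications, and he put forward preferred extensions as a solution that survives Lucas's example. They always exist, but the same question arises: they say something about a game only if they are non-empty.

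### 1.3. Budget Constraints

Without side payments, three cyclically ranked outcomes give a counterexample. Side payments destroy this example, because the players can compromise between the outcomes.

Bichler and Waldherr (2018) study exchanges in which budgets limit side payments, and show that finding a welfare-maximizing core outcome is $\Sigma_2^p$-hard. Their reduction programs the blocking relation with two devices. Identical auxiliary bidders raise prices until the budgets of the main buyers are nearly exhausted. Auxiliary items make a designated seller indispensable to blocking coalitions. The coalitions that can still block then evaluate a Boolean formula.

Our construction resembles theirs, in a model that has no budgets. Competition among identical players creates them, by holding pairs of players to a fixed joint payoff. Further players are made indispensable to certain coalitions, so that their demands restrict where these coalitions can move. What remains of the blocking relation imposes contradictory conditions on three Boolean variables.

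### 1.4. Related Literature

The ten-person game of Lucas (1969) has no stable set. Its core is non-empty, so it does have a non-empty subsolution. Lucas and Rabie (1982) found a fourteen-person game with an empty core and no stable set. Their theorem rules out sets that dominate *all* other imputations, which is much more than a subsolution has to do. Lucas (1992) surveys this work.

Later research has taken other directions. Deng and Papadimitriou (1994) study the complexity of cooperative solution concepts, Grabisch and Sudhölter (2021) characterize games whose core is stable, and Ray and Vohra (2015) develop a farsighted version of the stable set.

We use several classical ideas. Confining payoffs to a cube by two-person coalitions, and arranging three regions in a cycle, are due to Lucas (1969). Excluding an imputation by a dominator with fewer attackers goes back to Gillies (1959). Transfers between independent components of a game appear in von Neumann and Morgenstern (1944, Chapter IX). Our representation of games follows Conitzer and Sandholm (2006).

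### 1.5. Contributions

We show that there is a superadditive TU game without a non-empty admissible set. Its only subsolution and its only preferred extension are empty. This strengthens the result of Lucas and Rabie, since a core point and a stable set both give non-empty admissible sets.

The proof has two steps. We first construct a game in which no internally stable set dominates all payoff vectors slightly below the efficient frontier. Lucas's game does not have this property, because its core dominates all such vectors. We then add an independent three-person majority game with a small prize. Objections in the small game can be financed from the large one, and no internally stable set can answer all of them. The same argument gives an NP-hardness result.

## 2. Model and Preliminaries

A game $(N,v)$ consists of a finite set of players and a function $v:2^N\to\mathbb R$ with $v(\emptyset)=0$. We write $x(S)=\sum_{i\in S}x_i$, and $x_S$ for the restriction of $x$ to $S$. An *imputation* is a vector with $x(N)=v(N)$ and $x_i\ge v(\{i\})$ for all $i$.

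An imputation $x$ *dominates* an imputation $y$ if some non-empty coalition $S$ has $x(S)\le v(S)$ and $x_i>y_i$ for all $i\in S$. The *core* consists of the imputations with $x(S)\ge v(S)$ for all $S$. For a set $A$ of imputations, let $U(A)$ be the set of imputations that no member of $A$ dominates.

**Definition 1.** A set $A$ of imputations is *internally stable* if $A\subseteq U(A)$. An internally stable set is

- a *stable set* if $A=U(A)$;
- a *subsolution* if $A=U(U(A))$;
- *admissible* if every imputation that dominates a member of $A$ is dominated by a member of $A$.

The last condition says that $A\subseteq U(U(A))$. Hence stable sets are subsolutions, and subsolutions are admissible.

A *contract game* is given by a list of coalitions, called *contracts*. Each contract $S$ has at least two players and a worth $c(S)>0$. The value $v(T)$ is the largest total worth of pairwise disjoint contracts inside $T$. Such a game is superadditive, and its imputations are the non-negative vectors with total $v(N)$. The *sum* of two contract games on disjoint player sets is given by the union of their lists.

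A non-negative vector $x$ *satisfies* a contract $S$ if $x(S)\ge c(S)$, and *violates* it otherwise. It *beats* a non-negative vector $y$ via $S$ if $x(S)\le c(S)$ and $x_i>y_i$ for all $i\in S$. In that case $y$ violates $S$.

**Lemma 1.** *In a contract game, an imputation $x$ dominates an imputation $y$ if and only if it beats $y$ via some contract.*

*Proof.* Beating implies domination because $v(S)\ge c(S)$. Conversely, let $x$ dominate $y$ through a coalition $T$. Then $v(T)\ge x(T)>y(T)\ge0$, so $T$ contains disjoint contracts $S_1,\dots,S_r$ with $r\ge1$ and $\sum_l c(S_l)=v(T)\ge\sum_l x(S_l)$. For one of them, $x(S_l)\le c(S_l)$. ∎

## 3. Games without Subsolutions

### 3.1. Approximate Stability

The following example shows why side payments are the obstacle.

**Example 1.** Any two of three players can produce three units. Suppose that side payments are impossible, and that the pair $\{i,i+1\}$ must give two units to $i$ and one to $i+1$, with indices modulo 3. The three outcomes dominate one another in a cycle, and no non-empty set of them is admissible. If side payments are allowed, the three equal splits form a stable set.

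We need a cycle that survives both compromises and small changes in the total payoff.

**Definition 2.** Let $(P,v)$ be a contract game and $h>0$. A set $X\subseteq\mathbb R^P_{\ge0}$ is an *$h$-cover* if

1. $x(P)\le v(P)+h$ for all $x\in X$;
2. no member of $X$ beats a member of $X$;
3. every $t\in\mathbb R^P_{\ge0}$ with $t(P)\le v(P)-2h$ is beaten by a member of $X$.

**Theorem 1.** *There are a contract game $(P,v)$ with rational worths and a rational $h>0$ such that $P$ is a contract of worth $v(P)$, the core is non-empty, and no $h$-cover exists.*

The construction and the proof are in the Appendix. The theorem shows that allowing small errors does not restore the existence of stable sets.

**Corollary 1.** *Let $0\le\delta<2h/|P|$. The game of Theorem 1 has no internally stable set $A$ such that every imputation is either dominated by a member of $A$ or within $\delta$ of a member in every coordinate.*

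*Proof.* Such a set would satisfy conditions 1 and 2. Given $t$ as in condition 3, choose an imputation $t'$ with $t'_i\ge t_i+2h/|P|$ for all $i$. A member that dominates $t'$ beats $t$ by Lemma 1. A member within $\delta$ of $t'$ beats $t$ via $P$. So $A$ would be an $h$-cover. ∎

### 3.2. Adding a Component with an Empty Core

From now on, fix $(P,v)$ and $h$ as in Theorem 1.

**Theorem 2.** *Let $(Q,v')$ be a contract game with $Q\cap P=\emptyset$. Suppose that among the non-negative vectors satisfying all of its contracts, a unique vector $q$ has the smallest total, and that $q(Q)\le h$. If $v'(Q)=q(Q)$, the sum of the two games has a non-empty core. Otherwise it has no non-empty admissible set.*

*Proof.* We have $v'(Q)\le q(Q)$, and imputations of the sum have total $v(P)+v'(Q)$. If $v'(Q)=q(Q)$, then $q$ together with a core point of $(P,v)$ is a core point of the sum.

Now let $v'(Q)<q(Q)$, and suppose that $A$ is non-empty and admissible.

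*Step 1: some $y\in A$ has $y(Q)\le q(Q)$ and $y_Q\ne q$.* Suppose not. Then either (a) some $y\in A$ has $y(Q)>q(Q)$, or (b) every member of $A$ equals $q$ on $Q$. In case (b), let $y$ be any member. In both cases $y(P)<v(P)$.

For small $\delta>0$, define an imputation $z$ with $z_i=y_i+\delta$ for $i\in P$. In case (a), distribute the rest so that $z_Q\ge q$. In case (b), obtain $z_Q$ from $q$ by lowering one positive coordinate by $|P|\delta$. Then $z$ beats $y$ via $P$, so some $x\in A$ beats $z$.

If $x$ does so via a contract inside $P$, it also beats $y$, contrary to internal stability. It cannot use a contract inside $Q$ either. In case (a), $z$ satisfies all these contracts. In case (b), $x_Q=q$ exceeds $z_Q$ in only one coordinate, whereas every contract has at least two players. This proves Step 1.

*Step 2: the restrictions $\{x_P:x\in A\}$ form an $h$-cover.* Condition 1 holds because $v'(Q)\le h$, and condition 2 follows from internal stability.

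For condition 3, take $y$ from Step 1. By the definition of $q$, it violates a contract $S\subseteq Q$. Moreover,
$$y(P)=v(P)+v'(Q)-y(Q)\ge v(P)-h.$$
Let $t\ge 0$ satisfy $t(P)\le v(P)-2h$. For small $\delta>0$, there is an imputation $z$ with $z_i=y_i+\delta$ for $i\in Q$ and $z_P\ge t$, and it beats $y$ via $S$. Hence some $x\in A$ beats $z$. If $x$ used a contract inside $Q$, it would also beat $y$. So it uses a contract inside $P$, and $x_P$ beats $t$.

Step 2 contradicts Theorem 1. ∎

**Theorem 3.** *There is a superadditive TU game with rational values that has no non-empty admissible set. In particular, its only subsolution is the empty set.*

*Proof.* Let $Q$ consist of three players, any two of whom form a contract of worth $2h/3$. Adding the three inequalities shows that a vector satisfying these contracts has total at least $h$, with equality only for $q=(h/3,h/3,h/3)$. Since $v'(Q)=2h/3<h$, Theorem 2 applies. ∎

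### 3.3. Complexity Analysis

Once non-empty subsolutions can fail to exist, their existence becomes a decision problem.

**Theorem 4.** *Deciding whether a contract game, given by its list of contracts, has a non-empty subsolution is NP-hard.*

*Proof.* We reduce from Exact Cover by 3-Sets (Garey and Johnson 1979). Given a ground set $E$ and a family $\mathcal S$ of triples, let $Q=E\cup\{a,b,d\}$ with three new players. The contracts are the members of $\mathcal S$, the set $\{a,b,d\}$, and the sets
$$\{a,b\}\cup E,\qquad \{b,d\}\cup Y,\qquad \{a,d\}\cup(E\setminus Y)\qquad\text{for } Y\subseteq E,\ |Y|\le1.$$
A contract $S$ has worth $h|S|/|Q|$.

For each $Y$, the three displayed contracts cover every player twice. A vector satisfying all contracts therefore has total at least $h$, and at total $h$ it meets all displayed contracts with equality. Comparing $Y=\{i\}$ with $Y=\emptyset$ gives payoff $h/|Q|$ to each $i\in E$. The remaining equations give the same payoff to $a$, $b$ and $d$. This uniform vector satisfies all contracts, so Theorem 2 applies with $q(Q)=h$.

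We have $v'(Q)=h$ exactly if $Q$ can be partitioned into contracts. A partition cannot use a displayed contract, since the third new player would remain uncovered. So $v'(Q)=h$ exactly if $\mathcal S$ contains an exact cover. In that case the sum with the fixed game $(P,v)$ has a non-empty core, and hence a non-empty subsolution by Roth's theorem stated in Section 1.1. Otherwise it has none. ∎

## 4. Conclusions

Subsolutions ask only that a standard of behavior be consistent and able to defend itself. We have shown that even superadditive TU games need not have a non-empty standard of this kind. Every solution concept that imposes both requirements is therefore empty on some game. The construction also shows that competition can reproduce the effect of budget constraints when side payments are unrestricted.

The example has more than $10^9$ players, and the proof obtains $h$ by compactness without computing it. The smallest possible number of players remains open. The example is also not constant-sum, and we do not know whether Theorem 3 extends to that class.

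## Appendix: Proof of Theorem 1

### A.1. Idea behind the Construction

Auxiliary contracts tie the payoffs of all players to a point of a five-dimensional cube. Three vertices $e^0,e^1,e^2$ play the role of the outcomes in Example 1. A contract $R_k$ lets points near $e^{k-1}$ beat points near $e^k$.

A cover has to beat $e^k$, and three contracts are available for this. Two of them contain indispensable players whose payoffs are jointly maximal only at $e^k$. An answer via either of these lies essentially at $e^k$ itself. An answer via the third contract, $R_k$, could be a compromise between $e^k$ and $e^{k-1}$, but a *filter* contract $F_k$ excludes such compromises. So the cover comes close to at least one of any two of the vertices, and it cannot come close to both.

Two coordinates of the cube serve as reserves. If either reserve is full, all contracts $R_k$ and $F_k$ are satisfied. Each player's payoff depends on at most one reserve, so the other can always be filled. This supplies enough core points to enforce the auxiliary contracts everywhere, even near the three vertices.

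### A.2. Construction

**The cube.** Let $\theta=10^{-3}$ and $\varepsilon=10^{-6}$. Write points of $\Omega=[0,1]^5$ as $b=(\xi_0,\xi_1,\xi_2,\zeta_1,\zeta_2)$, and let $\|\cdot\|$ be the $\ell_1$-norm. The index $k$ is taken modulo 3, and $j\in\{1,2\}$. The vertex $e^k$ has $\xi_k=1$ and all other coordinates zero. Put
$$\lambda_k=\tfrac12(1-\xi_k+\xi_{k-1})\in[0,1],\qquad \mu_{kj}=10(\zeta_j+\xi_{k+1})\ge0 .$$
Directly from these definitions,
$$\|b-e^k\|\le2\lambda_k+\frac{\mu_{k1}+\mu_{k2}}{10},\qquad \|b-e^{k-1}\|\le2(1-\lambda_k)+\frac{\mu_{k1}+\mu_{k2}}{10}.\tag{1}$$
Define 24 affine functions on $\Omega$:
$$f_{kj}=\lambda_k+3\mu_{kj},\quad g_{kj}=\lambda_k-\mu_{kj},\quad w_{kj}=\lambda_k+\tfrac14\mu_{kj},\quad u_{kj}=-\lambda_k-\varepsilon\mu_{kj}.$$
The six *main inequalities* are
$$R_k:\ \sum_j(f_{kj}+g_{kj})\ge4+2\theta,\qquad F_k:\ \sum_j(w_{kj}+\varepsilon u_{kj})\ge2(1-\varepsilon).$$
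Equivalently,
$$R_k:\ 2\lambda_k+\mu_{k1}+\mu_{k2}\ge2+\theta,\qquad F_k:\ 2(1-\varepsilon)\lambda_k+(\tfrac14-\varepsilon^2)(\mu_{k1}+\mu_{k2})\ge2(1-\varepsilon).$$

Call $b$ *safe* if it satisfies all six. Let $\mu^*=(1-\varepsilon)/(\frac14-\varepsilon^2)$, so that $4(1-\varepsilon)\le\mu^*\le4$. Then
$$\mu_{k1}+\mu_{k2}\ge2\mu^*\ \text{ for all }k\quad\Longrightarrow\quad b\text{ is safe}.\tag{2}$$
In particular, $b$ is safe if $\zeta_1=1$ or $\zeta_2=1$.

The values at $e^k$ are as follows.

| Index $l$ | $\lambda_l$ | $\mu_{l1}=\mu_{l2}$ | $R_l$ | $F_l$ |
|---|---|---|---|---|
| $k$ | $0$ | $0$ | violated | violated |
| $k+1$ | $1$ | $0$ | violated | satisfied |
| $k+2$ | $1/2$ | $10$ | satisfied | satisfied |

**Players.** Each of the five coordinates and each of the 24 functions, denoted $\varphi$, gives two *opposite types*
$$\varphi^+=\varphi-\min_\Omega\varphi,\qquad\varphi^-=\max_\Omega\varphi-\varphi .$$
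These are non-negative functions on $\Omega$. Their sum is the constant $r_\varphi=\max_\Omega\varphi-\min_\Omega\varphi$, which is their joint *budget*. We write $\bar\tau$ for the type opposite to $\tau$. Types that come from coordinates are *basic*, and the others are *derived*.

A derived type $\tau$ is affine with minimum zero, so
$$\tau=\sum_{i\in I(\tau)}a_i\beta_i .$$
Here $I(\tau)$ is the set of coordinates on which $\tau$ depends, $a_i>0$, and $\beta_i$ is one of the two basic types of coordinate $i$. The set $I(\tau)$ omits $\zeta_1$ or $\zeta_2$. Every $a_i$ is a multiple of $\varepsilon$ and is at most 30.

Let $M=1/\varepsilon$ and $m=30M$. The set $P$ contains $m$ numbered players of each of the 58 types, and we put $n=|P|$. The *nominal vector* $\pi(b)$ pays $\tau(b)$ to every player of type $\tau$. Its total is $V=m\sum_\varphi r_\varphi$, independently of $b$.

**Contracts.** An inequality $\sum_\tau\alpha_\tau\tau\ge\gamma$ on types is *implemented* by the contract of worth $M\gamma$ that consists of the first $M\alpha_\tau$ players of each type $\tau$. The vector $\pi(b)$ satisfies this contract exactly if $b$ satisfies the inequality, and likewise for equality.

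For $h>0$, the game $G_h$ has four kinds of contracts.

- *Budget contracts.* Any player of type $\varphi^+$ and any player of type $\varphi^-$ form a contract of worth $r_\varphi$.
- *Tie contracts.* For every derived type $\tau$ and every non-empty $J\subseteq I(\tau)$, we implement
$$\tau+\sum_{i\in J}a_i\bar\beta_i\ \ge\ \sum_{i\in J}a_i .\tag{3}$$
- *Main contracts.* We implement $R_k$ and $F_k$ after substituting $\varphi=\varphi^++\min_\Omega\varphi$. The minima are at most zero, so the worths are positive. We use the names $R_k$ and $F_k$ for these contracts too.
- *The grand contract.* The coalition $P$ has worth $V+(n^2+2)h$.

Only the grand contract depends on $h$.

Inequality (3) says that $\tau\ge\sum_{i\in J}a_i\beta_i$, which holds on all of $\Omega$. So every nominal vector satisfies the budget and tie contracts. If $b$ is safe, $\pi(b)$ satisfies every contract except $P$. It follows that
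$$v(P)=V+(n^2+2)h,$$
and that adding $(n^2+2)h/n$ to every coordinate of such a $\pi(b)$ gives a core point. Condition 3 of an $h$-cover applies to the vectors with total at most $V+n^2h$.

### A.3. Nonexistence of Covers

We show that $G_h$ has no $h$-cover when $h$ is small enough. Suppose instead that there is an $h$-cover $X_h$ of $G_h$ for every $h$ in a sequence tending to zero. A *limit vector* is a limit of vectors $x^h\in X_h$ along a subsequence. Every limit vector is non-negative and has total at most $V$.

We use four auxiliary results.

- Lemma 2: No safe nominal vector beats a limit vector via a contract that it meets with equality.
- Lemma 3: Every limit vector is nominal.
- Lemma 4: Every limit vector passes the filters.
- Lemma 5: Every answer to $e^k$ is close to $e^k$ or to $e^{k-1}$.

**Lemma 2.** *Let $b$ be safe, and let $S\ne P$ be a contract with $\pi(b)(S)=c(S)$. Then no limit vector $y$ has $y_i<\pi_i(b)$ for all $i\in S$.*

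*Proof.* Otherwise, for some small $h$ there is $y^h\in X_h$ with $y^h_i\le\pi_i(b)-h$ for all $i\in S$. Define $t_i=\pi_i(b)-h$ for $i\in S$ and $t_i=\pi_i(b)+nh$ for $i\notin S$. This vector is non-negative and has total at most $V+n^2h$. Raise one coordinate outside $S$ until the total equals $V+n^2h$. Some $x\in X_h$ beats $t$ via a contract $S'$. There are three cases.

- If $S'\subseteq S$, then $x$ beats $y^h$ via $S'$, since $y^h\le t$ on $S$.
- If $S'=P$, then $x$ exceeds $t$ in every coordinate and $x(P)\le t(P)+2h$. Hence $x(S)\le t(S)+2h=c(S)-|S|h+2h\le c(S)$, and $x$ beats $y^h$ via $S$.
- Any other $S'$ contains a player outside $S$. Then $t(S')\ge\pi(b)(S')+nh-|S|h\ge c(S')$, so $t$ cannot be beaten via $S'$.

The first two cases contradict condition 2, and the third is impossible. ∎

The next lemma shows that competition enforces the budgets and ties every payoff to the cube.

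**Lemma 3.** *Every limit vector $y$ equals $\pi(b)$ for some $b\in\Omega$.*

*Proof.* Let $i$ and $i'$ be players of types $\varphi^+$ and $\varphi^-$, and suppose that $y_i+y_{i'}<r_\varphi$. The function $\varphi$ is independent of some $\zeta_j$. So $\varphi^+$ takes every value in $[0,r_\varphi]$ at a point with $\zeta_j=1$, and such a point is safe. Choosing the value strictly between $y_i$ and $r_\varphi-y_{i'}$ contradicts Lemma 2. Thus $y$ satisfies all budget contracts.

Every budget contract belongs to a partition of $P$ into budget contracts, and such a partition has total worth $V\ge y(P)$. Hence $y$ meets all budget contracts with equality. All players of a type $\tau$ therefore receive the same payoff $y_\tau$, and opposite types receive exactly their joint budget. The payoffs of the basic types determine a point $b\in\Omega$ with $y_\beta=\beta(b)$ for every basic type $\beta$.

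Suppose that $y_\tau<\tau(b)$ for a derived type $\tau$. The set $J=\{i\in I(\tau):\beta_i(b)>0\}$ is non-empty, since $\tau(b)>0$. Choose $\delta\in(0,1)$ with $(1-\delta)\tau(b)>y_\tau$. Define $b'\in\Omega$ by $\beta_i(b')=(1-\delta)\beta_i(b)$ for $i\in I(\tau)$, and set all other coordinates to 1.

Then $b'$ is safe, and it meets (3) for $\tau$ and $J$ with equality. Also $\tau(b')>y_\tau$, and $\bar\beta_i(b')>y_{\bar\beta_i}$ for every $i\in J$. This contradicts Lemma 2.

So $y_\tau\ge\tau(b)$ for every derived type. Applying this to both $\tau$ and $\bar\tau$ gives equality. ∎

**Lemma 4.** *If $\pi(b)$ is a limit vector, then for every $k$ there is a $j$ with $u_{kj}(b)\ge-4\varepsilon$ or $w_{kj}(b)\ge1-\varepsilon$.*

*Proof.* Obtain $b'$ from $e^k$ by setting $\zeta_1=\zeta_2=\mu^*/10$. It is safe by (2). It has $\lambda_k=0$ and $\mu_{k1}=\mu_{k2}=\mu^*$, so it meets $F_k$ with equality. For both $j$,
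$$u_{kj}(b')=-\varepsilon\mu^*\ge-4\varepsilon,\qquad w_{kj}(b')=\mu^*/4\ge1-\varepsilon .$$
The contract $F_k$ consists of players of the types $u_{kj}^+$ and $w_{kj}^+$. By Lemma 2, one of them receives at least as much in $\pi(b)$ as in $\pi(b')$. ∎

We can now exclude compromises between the vertices.

**Lemma 5.** *Let $\pi(b)$ be a limit vector and $C\in\{F_k,R_{k+1},R_k\}$. Suppose that $\pi(b)\ge\pi(e^k)$ on $C$ and $\pi(b)(C)\le c(C)$. Then either $\|b-e^k\|\le9\varepsilon$, or $C=R_k$ and $\|b-e^{k-1}\|\le3\theta$.*

*Proof.* If $C=F_k$, then $u_{kj}(b)\ge0$ for both $j$. This forces $\lambda_k=\mu_{k1}=\mu_{k2}=0$, so $b=e^k$ by (1).

If $C=R_{k+1}$, then $g_{k+1,j}(b)\ge1$ for both $j$. This forces $\lambda_{k+1}=1$ and $\mu_{k+1,1}=\mu_{k+1,2}=0$. Again $b=e^k$ by (1).

Let $C=R_k$, and write $\lambda$ and $\mu_j$ for $\lambda_k(b)$ and $\mu_{kj}(b)$. From $g_{kj}(b)\ge0$ and $\pi(b)(R_k)\le c(R_k)$ we obtain
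$$\mu_1,\mu_2\le\lambda,\qquad \mu_1+\mu_2\le2(1-\lambda)+\theta .$$
Apply Lemma 4. If $u_{kj}(b)\ge-4\varepsilon$ for some $j$, then $\lambda\le4\varepsilon$, and (1) gives $\|b-e^k\|\le2.2\lambda\le9\varepsilon$.

Otherwise $w_{kj}(b)\ge1-\varepsilon$ for some $j$, and so
$$1-\varepsilon\le\lambda+\tfrac14\mu_j\le1-\tfrac12(1-\lambda)+\tfrac14\theta .$$
Hence $1-\lambda\le2\varepsilon+\theta/2\le\theta$ and $\mu_1+\mu_2\le3\theta$. Now (1) gives $\|b-e^{k-1}\|\le2.3\,\theta\le3\theta$. ∎

**Proof of Theorem 1.** Obtain $t^{k,h}$ from $\pi(e^k)$ by adding $nh$ to every coordinate. Its total is $V+n^2h$, so some $x^{k,h}\in X_h$ beats it.

By the table in Section A.2, the contract used is $F_k$, $R_{k+1}$, $R_k$ or $P$. If it is $P$, then $x^{k,h}$ exceeds $t^{k,h}$ everywhere and $x^{k,h}(R_k)\le t^{k,h}(R_k)+2h$. Since $\pi(e^k)$ violates $R_k$ by an amount independent of $h$, the vector $x^{k,h}$ then also beats $t^{k,h}$ via $R_k$ when $h$ is small. So we may assume that the contract is one of the first three.

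Pass to a subsequence along which, for each $k$, this contract is constant and $x^{k,h}$ converges. By Lemma 3, the limit is $\pi(b^k)$ for some $b^k\in\Omega$. It satisfies the hypotheses of Lemma 5.

Call an index $k$ *active* if, for some $l\in\{0,1,2\}$,
$$\|b^l-e^{k-1}\|\le3\theta\qquad\text{and}\qquad x^{l,h}(R_k)\le c(R_k)\ \text{ for all small }h .$$

*At least one of $k$ and $k+1$ is active.* Apply Lemma 5 to $b^k$. In its second alternative, $k$ is active. In its first, $\|b^k-e^k\|\le9\varepsilon\le3\theta$, and at $b^k$ we have
$$2\lambda_{k+1}+\mu_{k+1,1}+\mu_{k+1,2}\le2+180\varepsilon<2+\theta .$$
Thus $x^{k,h}(R_{k+1})<c(R_{k+1})$ for small $h$, and $k+1$ is active.

*At most one of $k$ and $k+1$ is active.* Suppose that both are, with witnesses $l$ and $l'$. Then $b^l$ is within $3\theta$ of $e^{k-1}$, and $b^{l'}$ is within $3\theta$ of $e^k$. The functions $f_{kj}$ and $g_{kj}$ equal 1 at $e^{k-1}$ and 0 at $e^k$, and their coefficients are at most 30 in absolute value. So all four are at least $0.91$ at $b^l$ and at most $0.09$ at $b^{l'}$. For small $h$, the vector $x^{l,h}$ therefore beats $x^{l',h}$ via $R_k$, contrary to condition 2.

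Hence exactly one of $k$ and $k+1$ is active for every $k$ modulo 3, which is impossible. So $G_h$ has no $h$-cover for all sufficiently small $h$. Any such rational $h$ gives the game of Theorem 1. ∎
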